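# Exact renormalization group for the energy level statistics at the integer quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The five-node renormalization group (RG) for the Chalker-Coddington model has been used to estimate the level spacing distribution (LSD) at the quantum Hall transition, at the price of linearizing the energy dependence of the phases at every step. We remove this approximation by renormalizing the full energy-dependent scattering matrix, which is exact on the hierarchical network generated by the unit. For every self-dual distribution of nodes we prove that the fraction of spacings larger than $s$ mean spacings lies between $e^{-Bs}$ and $e^{1-s}$, with $B$ independent of the system size, and that the number variance is linear. This establishes the Poissonian tail that the numerical RG could not resolve. We prove that the levels repel as long as the saddle-point heights are nearly centered and have mean square at most 8; the published fixed-point value is about 4.7. We also prove that the LSD becomes Poissonian once the conductance approaches an insulator. Under the usual scaling of the conductance flow, the LSD and the conductance therefore have exactly the same exponent $\nu$.

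## I. Introduction

Energy levels repel in a metal and are independent in an insulator. Shklovskii *et al.* [1] proposed that the transition between the two has a third, size-independent statistics, with repulsion at small spacings and an exponential tail at large ones. A competing theory [2] predicted a sublinear number variance and hence a faster decay. Simulations of the quantum Hall (QH) transition [3,4] and later analytical arguments [5] support an exponential tail and a linear variance.

The QH transition is commonly described by the Chalker-Coddington network [6]. Its real-space RG [7,8] replaces five nodes by one, and is exact for the conductance of a hierarchical network [8,9]. Cain, Römer, and Raikh [10] extended this RG to the levels. They assumed that the loop phases are linear in energy at every step, with slopes drawn from the preceding LSD. They found a critical LSD, a flow towards Poisson statistics, and $\nu=2.37\pm0.02$, close to the value $2.39\pm0.01$ from the conductance [11]. However, the linearization is uncontrolled, the tail could not be resolved, and the agreement of the exponents was only numerical. Shaw and Römer [12] have since revised the conductance value to $2.51\pm0.11$.

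Rigorous work has established Poisson statistics for localized states, on lattices [13] and in hierarchical models [14,15]. Exponential tails are known in solvable random-matrix ensembles [16]. To our knowledge, neither the tail nor the repulsion has been derived for a critical QH network.

This paper has two aims. The first is to derive both features from the five-node RG without linearization. The second is to show that the level statistics has no exponent of its own. Our tools include spectral averaging [17], fractional moments [18], and Minami's two-site determinant [13]. The repulsion argument combines the Thouless criterion [19] with a condition of the type that governs random cascades [20].

Section II defines the model and the exact RG. Section III treats the critical LSD, and Sec. IV its scaling. Section V states what remains open.

## II. Model and exact RG for the LSD

### A. RG for the conductance

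A *block* has two inputs, two outputs, and a unitary scattering matrix $S$, with $|S_{11}|=|S_{22}|=r$ and $|S_{12}|=|S_{21}|=t$. We write $G=t^2$ and $R=r^2$, and call $z=\ln(R/G)$ the saddle-point height.

A block of generation 0 is a node, with $t\in(0,1)$ drawn from a distribution $P_0$. A block of generation $g+1$ consists of five independent *children* of generation $g$. Let $(i,a)$ denote channel $a$ of child $i$, and let an arrow join an output to an input. The wiring is

$$
\begin{aligned}
&\mathrm{in}_1\to(1,1)\to(2,1)\to\mathrm{out}_1, &&(1,2)\to(5,1)\to(3,1)\to(1,2),\\
&\mathrm{in}_2\to(4,2)\to(5,2)\to\mathrm{out}_2, &&(4,1)\to(2,2)\to(3,2)\to(4,1).
\end{aligned}\tag{1}
$$

Fully reflecting children thus form two open strands and two loops. Each of the ten inputs of the children receives a fresh, independent, uniform phase.

The amplitudes at these inputs are obtained by applying $(1-DW)^{-1}D$ to the source. Here $D$ is the diagonal matrix of phase factors, and the contraction $W$ contains the five scattering matrices and the wiring. The result is the transformation of Ref. [7], $t'=|A/\Delta|$, where

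$$
\begin{aligned}
A={}&t_1t_5(r_2r_3r_4e^{i\Phi_2}-1)+t_2t_4e^{i(\Phi_3+\Phi_4)}(r_1r_3r_5e^{-i\Phi_1}-1)+t_3(t_2t_5e^{i\Phi_3}+t_1t_4e^{i\Phi_4}),\\
\Delta={}&(r_3-r_2r_4e^{i\Phi_2})(r_3-r_1r_5e^{i\Phi_1})+(t_3-t_4t_5e^{i\Phi_4})(t_3-t_1t_2e^{i\Phi_3}).
\end{aligned}\tag{2}
$$

The $\Phi_j$ are independent and uniform, and $\Delta=\det(1-DW)$. We will use

$$|A|\le2(t_1+t_2)(t_4+t_5).\tag{3}$$

The wiring (1) has three symmetries.

- *Half turn:* exchange all channel labels, and rename $1\leftrightarrow4$, $2\leftrightarrow5$.
- *Reversal:* reverse all arrows, rename $1\leftrightarrow2$, $4\leftrightarrow5$, and exchange the channels of child 3.
- *Duality:* exchange the outputs of every block, so that $t\leftrightarrow r$; then rename $2\leftrightarrow5$ and exchange the channels of child 3.

We call $P_0$ *self-dual* if $z$ is symmetrically distributed. By duality this property passes to all generations.

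### B. RG for the levels

Every link entering a node carries a factor $\zeta=e^{i\omega}$. We close a block of generation $n$ by joining its outputs to its inputs, in either of the two ways, with fresh phases. This gives a unitary network operator $U$ on $N=2\cdot5^n$ links. The levels solve $\det(1-e^{i\omega}U)=0$. They are the quasienergies of Ref. [4], and are true energies when all microscopic link phases have the same slope. A shift of $\omega$ can be absorbed in the phases, so all statistics are stationary.

Let $I$ be a window of length $\delta=2\pi s/N$, containing $\mathcal N$ levels, so that $\langle\mathcal N\rangle=s$. Let $E_n(s)$ be the probability that $\mathcal N=0$, and $V_n(s)$ the variance of $\mathcal N$. Let $F_n(s)$ be the mean fraction of spacings not exceeding $s$ mean spacings. Stationarity gives

$$E_n(s)=\int_s^\infty[1-F_n(s')]\,ds'.\tag{4}$$

Consider any open network, such as a block or a network with some links cut. Let $\Psi(\zeta)$ map its incoming amplitudes to the amplitudes on all links entering its nodes. Summing the unitarity relations of the nodes, the internal links cancel and leave

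$$1-S(\zeta')^\dagger S(\zeta)=(1-\bar\zeta'\zeta)\,\Psi(\zeta')^\dagger\Psi(\zeta),\qquad|\zeta|,|\zeta'|\le1.\tag{5}$$

On the unit circle, $Q=\Psi^\dagger\Psi=-iS^\dagger\partial_\omega S$ is the time-delay matrix.

The mean intensity on any link, summed over the inputs, is one. Indeed, if $b$ is the amplitude for returning to the link and $\varphi$ its phase, unitarity makes this intensity $(1-|b|^2)/|1-be^{i\varphi}|^2$. Here $|b|<1$ almost surely, because the link is connected to an output. Hence $\langle\operatorname{tr}Q\rangle$ equals the number of links. The winding number of $\det S$ can never exceed that number, so it equals it almost surely, and open networks have no bound states.

The exact RG applies the wiring (1) to the *functions* $S_i(\omega)$. At fixed $\omega$ it reduces to Eq. (2), accompanied by

$$Q'=\sum_{i=1}^5M_i^\dagger Q_iM_i,\tag{6}$$

where $M_i$ maps the inputs of the parent to those of child $i$. The mean level spacing shrinks by a factor of 5 per step.

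For a block of generation $g$ define $\alpha_a=\int_IQ_{aa}\,d\omega$ and $\alpha=\alpha_1+\alpha_2$, so that $\langle\alpha\rangle=2\cdot5^g\delta$. Regard the closed network as made of $5^j$ independent blocks $v$ of generation $n-j$. The eigenphases of this coarse network increase across $I$ by a total of $\sum_v\alpha^{(v)}$. Averaging over a common shift of its link phases gives

$$\langle\mathcal N\mid\text{blocks}\rangle=\frac1{2\pi}\sum_v\alpha^{(v)}.\tag{7}$$

### C. Phase averages

Below, $C$ and $c$ are positive constants that depend only on their subscripts, if any.

Let $W$ be a fixed $d\times d$ contraction. Gaussian elimination gives $\det(1-DW)=\prod_m(1-b_me^{i\varphi_m})$, where $|b_m|\le1$ and $b_m$ depends only on the earlier phases. Integrating from the last phase to the first, and bounding the cofactors by $2^d$, we obtain

$$\langle\ln|\det(1-DW)|\rangle=0,\qquad\langle|\det(1-DW)|^{-1/2}\rangle\le C_d,\qquad\langle\|(1-DW)^{-1}\|^{1/2}\rangle\le C_d.\tag{8}$$

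By Cramer's rule, the amplitude $\mathcal A$ from a source to a detector is $P/\det(1-DW)$, where $P$ has degree at most one in each phase factor. Let $\mathcal A_0$ be the amplitude of a single path that visits no block twice, counting the blocks at its ends. Setting all phase factors off the path to zero shows that $\mathcal A_0$ is a coefficient of $P$.

The variable $\ln|a+be^{i\varphi}|-\ln\max(|a|,|b|)$ has zero mean and a uniformly bounded second moment. Applying this to one phase at a time gives

$$\langle\ln|\mathcal A|\rangle\ge\ln|\mathcal A_0|,\qquad\big\langle(\ln|\mathcal A_0/\mathcal A|)_+^2\big\rangle\le C_d.\tag{9}$$

## III. Results at the transition

### A. The critical LSD

**Result 1 (Poissonian tail).** *There are absolute constants $B,c>0$ such that, for every self-dual $P_0$ and $1\le s\le c\sqrt N$,*

$$e^{-Bs}\le E_n(s)\le e^{-s},\qquad e^{-Bs}\le1-F_n(s)\le e^{1-s},\qquad cs\le V_n(s)\le s.\tag{10}$$

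This requires no fixed point and no numerical input. It excludes the Gaussian tail of the Wigner-Dyson ensembles and every stretched exponential.

Repulsion requires information about the width of the conductance distribution. We use the condition

$$\langle z^2\rangle\le8,\qquad|\langle z\rangle|\le\tfrac14.\tag{11}$$

**Result 2 (level repulsion).** *For every $\epsilon>0$ there are $s_0>0$ and $n_0$, depending only on $\epsilon$, with the following property. If $n\ge n_0$ and (11) holds in generations $0,\dots,n$, then $F_n(s)\le\epsilon s$ for all $s\le s_0$.*

Poisson statistics has $F(s)\simeq s$. Along a self-dual flow obeying (11), every limiting LSD is therefore neither Poisson nor Wigner-Dyson.

### B. Large $s$ behavior

*Upper bounds.* Cut a link $l$. The resulting scattering amplitude is $e^{i\beta(\omega)}$, and the levels solve $\beta+\varphi_l\in2\pi\mathbb Z$. The normalized eigenfunction $\psi_a$ of level $\omega_a$ has weight $1/\beta'$ on $l$. Changing variables from $\varphi_l$ to $\omega_a$ gives, for any function $f$ of the level and the sample,

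$$\Big\langle\sum_a|\psi_a(l)|^2f(\omega_a)\Big\rangle=\int\frac{d\omega}{2\pi}\big\langle f(\omega)|_{\varphi_l=-\beta(\omega)}\big\rangle.\tag{12}$$

Let $\beta_l$ be the increase of $\beta$ across $I$. Summing Eq. (12) over $l$ yields $1-F_n(s)=N^{-1}\sum_l\Pr(\beta_l<2\pi)$. On the other hand, $E_n(s)=\langle(1-\beta_l/2\pi)_+\rangle$ for each $l$.

Thus $E_n\le1-F_n=-E_n'$, and so $E_n\le e^{-s}$. Equation (4) then gives $1-F_n(s)\le E_n(s-1)\le e^{1-s}$. Changing $\varphi_l$ alters $\mathcal N$ by at most one, so Eq. (12) also gives $\langle\mathcal N^2\rangle\le s(s+1)$.

The lower bounds are the main difficulty. Emptying about $s$ blocks of levels is not enough, because the strands joining them double in length at each step and carry levels of their own. We must also make these strands fast, at a total cost linear in $s$.

*Nearly reflecting blocks.* Suppose all $t_i\le t\le2^{-1/2}$. In Eq. (2) take $\Phi_1=\Phi_2=\pi$ and $(e^{i\Phi_3},e^{i\Phi_4})=\pm(1,-1)$. Then

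$$A=[t_2t_4(1+r_1r_3r_5)-t_1t_5(1+r_2r_3r_4)]\pm t_3(t_2t_5-t_1t_4).$$

Put $y=\max(r_1r_5,r_2r_4)\ge\frac12$. For one choice of sign, $|A|\le t^2(1+r_3y)$. For either choice,

$$\Delta\ge(r_3+\tfrac12)(r_3+y)-\tfrac14\ge0.88\,(1+r_3y),$$

since $r_3+y\ge0.89(1+r_3y)$, $r_3+\frac12\ge1.207$, and $1+r_3y\ge1.35$. Hence $t'\le0.81\,t$.

The phase derivatives of $A$ and $\Delta$ are bounded by $Ct^2$ and $C$. Therefore $t'\le0.9\,t$ on a set of phases of probability at least $c$. Self-duality gives $\Pr(t\le2^{-1/2})\ge\frac12$ in every generation.

Fix $\gamma=400^{-2}$. Iterating the last estimate a fixed number $m_0$ of times, we find an absolute $c_0>0$ such that $\Pr(G\le\gamma/4)\ge c_0$ in all generations $g\ge m_0$.

*Good blocks.* Put $\epsilon_*=\sqrt\gamma/4$. Let $g_*$ be the largest integer with $4\cdot5^{g_*}\delta\le c_0\epsilon_*$, and set $\epsilon_g=\epsilon_*\min(1,5^{g-g_*})$. For integers $k_1,k_2\ge0$, call a block of generation $g$ *$(k_1,k_2)$-good* if

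$$\alpha_a\le\epsilon_g5^{-k_a/2}\quad(a=1,2),\qquad G(\omega)\le\gamma\,5^{-(k_1+k_2)/2}\quad\text{on }I.\tag{13}$$

Each element of $S$ varies by at most $\alpha$ across $I$. For $m_0\le g\le g_*$, Markov's inequality gives $\Pr(\alpha>\epsilon_g)\le c_0/2$. Such a block is therefore $(0,0)$-good with probability at least $c_0/2$.

For a parent of generation $g$, set $k'=k+1$ if $g>g_*$, and $k'=\max(k-1,0)$ otherwise. In both cases

$$\epsilon_{g-1}5^{-k'/2}\le5^{-1/2}\epsilon_g5^{-k/2},\qquad k'\ge k-1.\tag{14}$$

Suppose that children 1 and 2 are $(k_1',0)$-good, children 4 and 5 are $(0,k_2')$-good, and child 3 is $(0,0)$-good. We claim that the parent is $(k_1,k_2)$-good with conditional probability at least $1/16$.

Let $\Lambda_1,\Lambda_2$ be the round-trip amplitudes of the two loops in (1). With probability $1/16$, both have arguments within $\pi/4$ of $\pi$ at one end of $I$. They vary by at most $6\epsilon_*$, so $|1-\Lambda_j|\ge1$ throughout $I$.

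Split $DW=W_0+W_1$ into reflections and transmissions. Then $\|(1-W_0)^{-1}\|\le3$ and $\|W_1\|\le\sqrt\gamma$. It follows that $\|(1-DW)^{-1}\|\le4$ and $|\Delta|\ge(1-3\sqrt\gamma)^{10}\ge\frac12$.

Let $\theta_a^2=\gamma5^{-k_a'/2}$, so that $t_1,t_2\le\theta_1$ and $t_4,t_5\le\theta_2$. Equations (3) and (14) give

$$G'\le256\,\theta_1^2\theta_2^2\le1280\,\gamma^25^{-(k_1+k_2)/2}\le\gamma\,5^{-(k_1+k_2)/2}.$$

Now inject a unit wave at $\mathrm{in}_1$. Without $W_1$, it occupies only $(1,1)$ and $(2,1)$, with moduli at most one. By the resolvent identity, the correction has norm at most $4\sqrt2\,\theta_1\le6\theta_1$. Equation (6) and the triangle inequality yield

$$\sqrt{\alpha_1'}\le\big(2\epsilon_{g-1}5^{-k_1'/2}\big)^{1/2}+6\theta_1(10\epsilon_{g-1})^{1/2}\le\big(\sqrt5\,\epsilon_{g-1}5^{-k_1'/2}\big)^{1/2}.$$

By Eq. (14), this is the required bound on $\alpha_1'$. The bound on $\alpha_2'$ follows by the half turn, which proves the claim.

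*Counting the cost.* Require the top block to be $(0,0)$-good, and apply the claim recursively. Stop at any block with $g\le g_*$ and label $(0,0)$. Put $H=n-g_*$, so that $H\ge1$ and $5^H\le Cs$.

Fewer than $5^H$ blocks are decomposed above generation $g_*$. A channel of generation $g_*$ has label $k$ if it descends through $k$ steps of strand doubling from a loop channel or from the top. There are at most $2\cdot5^{H-k}2^k$ such channels. Below $g_*$ the label decreases by one per step, so each of them forces fewer than $2^k$ further decompositions. The total number of decompositions is therefore

$$\mathcal V\le5^H+2\cdot5^H\sum_{k\ge0}(4/5)^k=11\cdot5^H.$$

There are at most $5\mathcal V$ terminal blocks. Their generations are at least $n-2H$, which is at least $m_0$ when $s\le c\sqrt N$. By independence, the top block is good with probability at least

$$16^{-\mathcal V}(c_0/2)^{5\mathcal V}\ge e^{-Cs}.$$

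For a good top block, Eq. (7) with $j=0$ bounds the probability of any level in $I$ by $\epsilon_*/\pi<\frac12$. This proves $E_n(s)\ge e^{-Bs}$, and we already know that $1-F_n\ge E_n$.

Finally, choose $j$ with $1\le s5^{-j}<5$. For a block of generation $n-j$, the variable $\alpha/2\pi$ has mean at least one. By the construction just given, it is below $\epsilon_*/\pi$ with probability at least $e^{-5C}$. Its variance is thus at least $c$, and Eq. (7) gives $V_n\ge c5^j\ge cs/5$. This completes the proof of Result 1.

### C. Small $s$ behavior

*Reduction to a Thouless ratio.* Center $I$ at zero, let $\delta\le\frac12$, and put $\zeta=1-\delta$. The positive matrix $p=\operatorname{Re}[(1+\zeta U)(1-\zeta U)^{-1}]$ has eigenvalue at least $1/\delta$ on each level in $I$. Hence

$$\langle\mathcal N(\mathcal N-1)\rangle\le\delta^2\langle(\operatorname{tr}p)^2-\operatorname{tr}p^2\rangle=\delta^2\sum_{l\ne k}\langle\det p^{(lk)}\rangle,\tag{15}$$

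where $p^{(lk)}$ is the $2\times2$ submatrix on links $l$ and $k$.

Cut these links, and let $S=S(\zeta)$ be the resulting $2\times2$ scattering matrix. With $\Gamma=\det(1-S^\dagger S)$, we have $\det p^{(lk)}=\Gamma/|\det(1-DS)|^2$. Two Poisson integrals over the phases in $D$ show that the average of $|\det(1-DS)|^{-2}$ is $Y^{-1/2}$, where

$$
\begin{aligned}
Y&=(1+|S_{ll}|^2-|S_{kk}|^2-|\det S|^2)^2-4|S_{ll}-\bar S_{kk}\det S|^2\\
&=\big[\Gamma+(|S_{lk}|+|S_{kl}|)^2\big]\big[\Gamma+(|S_{lk}|-|S_{kl}|)^2\big].
\end{aligned}
$$

The average $\varrho$ of $\det p^{(lk)}$ over these two phases therefore satisfies

$$\varrho\le\Big(\frac{\Gamma}{\Gamma+|S_{kl}|^2}\Big)^{1/2}\le1.\tag{16}$$

The bound $\varrho\le1$ is the analogue of Minami's estimate. We need the additional suppression by $S_{kl}$.

At $\omega=0$, define $\tau_l=Q_{ll}$, $\tau_k=Q_{kk}$, and $T=|S_{kl}(1)|^2$. For a unit vector $e$, Eq. (5) gives

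$$(1-\zeta^2)\|\Psi(\zeta)e\|^2=1-\|S(\zeta)e\|^2\le2\operatorname{Re}\,e^\dagger[1-S(1)^\dagger S(\zeta)]e\le2\delta\|\Psi(1)e\|\,\|\Psi(\zeta)e\|.$$

Thus $\|\Psi(\zeta)e\|\le2\|\Psi(1)e\|$ and $1-\|S(\zeta)e\|^2\le4\delta\|\Psi(1)e\|^2$. In particular, $\Gamma\le16\delta^2\tau_l\tau_k$. The identity $S(1)-S(\zeta)=\delta S(1)\Psi(1)^\dagger\Psi(\zeta)$ also gives

$$|S_{kl}(\zeta)-S_{kl}(1)|\le2\delta\big(\sqrt{\tau_l\tau_k}+\sqrt T\,\tau_l\big).$$

Introduce the ratio

$$X=\frac{\tau_l\tau_k}{N^2T}.\tag{17}$$

If $\delta\tau_l\le\frac18$ and $2\pi s\sqrt X\le\eta\le\frac18$, then $|S_{kl}(\zeta)|\ge\sqrt T/2$, and Eq. (16) gives $\varrho\le8\eta$. The first condition fails with probability at most $16\pi s$, since $\langle\tau_l\rangle\le N$.

It suffices to prove that $X$ is *tight* for a uniformly random pair $(l,k)$. By this we mean that for every $\eta>0$ there is a $K$ with $\Pr(X>K)<\eta$ for all large $n$, uniformly under (11). Equation (15) then gives $\langle\mathcal N(\mathcal N-1)\rangle=o(s^2)$. Result 2 follows, because $\langle\mathcal N(\mathcal N-1)\rangle\ge(s/2)F_n(s/2)$.

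*Escape from a random link.* Let $\mathcal B_g$ be the block of generation $g$ containing the node that $l$ enters. Cutting $l$ adds a third input and a third output to this block.

Let $v_g$ contain the amplitudes from $l$ to the two ordinary outputs. Let $w_g$ contain the amplitudes from the two ordinary inputs to $l$. By unitarity, $\|v_g\|^2=\|w_g\|^2=:e_g$, and $e_0=1$. Define

$$\xi_g=\ln\big(\|w_g\|_\infty^2/\|w_{g+1}\|_\infty^2\big).$$

The position of $\mathcal B_g$ among its siblings is uniform and independent of its interior. By the half turn, we may assume that the larger component of $w_g$ belongs to input 1. From (1), this input is reached from an input of the parent by the following paths.

| Position of $\mathcal B_g$ | Path probabilities |
|---|---|
| 1 | $1$ |
| 2 | $R_1$ |
| 5 | $G_1$ |
| 3 | $G_1R_5$ from $\mathrm{in}_1$, or $R_4G_5$ from $\mathrm{in}_2$ |
| 4 | $G_1R_5G_3$ or $R_1G_2R_3$ |

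We apply Eq. (9) to the stronger path. Put $\mu=\langle z\rangle$ and $L=-\frac12\ln(GR)=\ln[2\cosh(z/2)]$. Positions 2 and 5 together contribute at most $2\langle L\rangle$ to the sum of the five conditional means of $\xi_g$.

For the other positions, use $\ln\max(x,y)=\frac12\ln(xy)+\frac12|\ln(x/y)|$. At position 3, the logarithm of the ratio of the paths has mean $z_5-\mu$, given $z_5$. The contribution is therefore at most $2\langle L\rangle-\frac12\langle|z|\rangle+\frac12|\mu|$. At position 4, the corresponding mean given $z_3$ is $z_3$, and the contribution is at most $3\langle L\rangle-\frac12\langle|z|\rangle$. Thus

$$5\langle\xi_g\mid\mathcal B_g\rangle\le\langle7L-|z|\rangle+\tfrac12|\mu|\le7\ln2+\tfrac38\langle z^2\rangle+\tfrac12|\mu|<8.\tag{18}$$

The middle step is the inequality $7\ln\cosh u\le2u+\frac32u^2$ with $u=|z|/2$. For $u\le1$ it follows from $\ln\cosh u\le u^2/2$. For $u\ge1$ it suffices that

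$$7e^{-2u}\le\tfrac32u^2-5u+7\ln2.$$

On $[1,1.2]$ the left side is below $0.95$ and the right side is above $1$. For $u\ge1.2$ the left side is below $0.64$ and the right side is above $0.68$.

The decisive fact is that $8/5<\ln5=1.609\ldots$, so the escape probability decays more slowly than the level spacing.

Equations (8), (9), and (11) also bound the conditional second moment of $\xi_g$. After subtraction of their conditional means, the $\xi_g$ are martingale differences. For any $m\le n$, Doob's inequality bounds the probability that some sum of the last $q\le2^i$ differences before generation $m$ exceeds $K+0.005\cdot2^{i-1}$ by

$$C2^i/(K+0.005\cdot2^{i-1})^2.$$

The sum over $i$ tends to zero as $K\to\infty$. Consequently the variable

$$\max_{g\le m}\;e^{-1.605(m-g)}\,e_g/e_m\tag{19}$$

is tight, uniformly in $m$.

*Dwell times.* Fix an even integer $J$ and let $m=n-J$. Suppose that $l$ and $k$ lie in different blocks $u,u'$ of generation $m$, and inject a unit wave at $l$.

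For $g<m$, the ten inputs of the children of $\mathcal B_{g+1}$ are driven by the source $v_g$. The exterior of $\mathcal B_{g+1}$ returns its outputs to its inputs through a contraction, which does not depend on the ten phases. By Eq. (8), the total intensity at these inputs is at most $X_ge_g$, with $\langle X_g^{1/4}\rangle\le C$. In the same way, the intensity at the inputs of all blocks of generation $m$ is at most $X'e_m$, with $\langle X'^{1/4}\rangle\le C_J$.

Let $\Theta_g$ be the sum of $\operatorname{tr}Q$ over the siblings of $\mathcal B_g$. Let $\Theta'$ be the same sum over the blocks of generation $m$ other than $u$. Then $\langle\Theta_g\rangle=8\cdot5^g$ and $\langle\Theta'\rangle\le N$. Adding the intensities on all links gives

$$\tau_l\le1+\sum_{g<m}X_ge_g(1+\Theta_g)+X'e_m\Theta'.\tag{20}$$

Divide by $5^me_m$ and use (19). The variables $X_g(1+\Theta_g)5^{-g}$ have bounded moments of order $1/8$, by the Cauchy-Schwarz inequality. They are summed with the geometric weights $(e^{1.605}/5)^{m-g}$, so the sum also has a bounded moment of order $1/8$.

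Hence $\tau_l/(Ne_m)$ is tight for fixed $J$. The same holds for $\tau_k/(Ne_m')$, where $e_m'$ refers to $k$.

*Transmission.* Call $(u,u')$ *linked* if every output of $u$ is joined to every input of $u'$ by a path avoiding both blocks. The table shows that input $a$ of a child is reached from input $a$ of its parent without passing through that child. It also shows that each input of child 3 is reached from both inputs of the parent. Reversal gives the same statements for outputs. Moreover, any two children are joined by a path that meets them only at its ends.

Thus the pair is linked if the ancestors of $u$ and $u'$ separate within the top $J/2$ steps, and each lineage contains position 3 within the remaining $J/2$ steps. The exceptions have probability at most $5^{-J/2}+2(4/5)^{J/2}$.

For a linked pair, take a shortest such path from the larger component of $v_m$ to the larger component of $w_m'$. It visits no block twice. Its squared amplitude is at least $e_me_m'/4$ times a product of at most $5^J$ factors $G$ or $R$. Equations (9) and (11) give

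$$\big\langle[\ln(e_me_m'/T)]_+\big\rangle\le C_J.$$

So $e_me_m'/T$ is tight. Multiplying the three tight ratios shows that $X$ is tight on linked pairs. Since $J$ is arbitrary, Result 2 follows.

## IV. Scaling of the LSD

### A. Flow towards Poisson statistics

Define $d_n=\sup_s|F_n(s)-1+e^{-s}|$.

**Result 3 (insulators).** *There is an absolute $\gamma_0>0$ with the following property. If $\min(\langle G\rangle,\langle R\rangle)\le\gamma_0$ in generation $m$, then $d_n<\epsilon$ for all $n\ge m+k(\epsilon)$, where $k(\epsilon)$ depends only on $\epsilon$.*

By duality it is enough to treat small $\langle G\rangle$. Equations (3) and (8) give $\langle t'^{1/2}\rangle\le C\langle t^{1/2}\rangle^2$. For small $\gamma_0$, $t$ therefore tends to zero in probability, at a rate depending only on the number of steps after $m$.

Let $\tau=\operatorname{tr}Q$ and $Z_g=\langle(\tau/5^g)^{0.9}\rangle\le2$. For small $\vartheta$, consider the event that all $t_i\le\vartheta^2$ and both $|1-\Lambda_j|\ge\vartheta$. Its complement has probability at most $5\Pr(t>\vartheta^2)+C\vartheta$.

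On this event, $\|(1-W_0)^{-1}\|\le3/\vartheta$ and $\|W_1\|\le\vartheta^2$. The resolvent identity gives $\|M_i\|\le1+C\vartheta$ for $i\ne3$, and $\|M_3\|\le C\vartheta$. Only four children thus contribute appreciably to Eq. (6), and $4/5^{0.9}<0.94$. Using Hölder's inequality on the complement, we find

$$Z_{g+1}\le0.95\,Z_g+2\big[5\Pr(t>\vartheta^2)+C\vartheta\big]^{0.1}.\tag{21}$$

Since $\vartheta$ is arbitrary, $Z_{m+k}\to0$ as $k\to\infty$, uniformly in $m$ and $P_0$.

Now fix $s$ and $j$, and consider a block of generation $g=n-j$. If $\omega_1,\omega_2$ are the ends of $I$, then $e^{i\alpha}=\det[S(\omega_1)^\dagger S(\omega_2)]$. Taking the trace norm of Eq. (5) gives

$$|e^{i\alpha}-1|\le\delta\sqrt{\tau(\omega_1)\tau(\omega_2)}.$$

The right side tends to zero in probability, because $5^g\delta$ is fixed and $Z_g\to0$. Thus $\alpha$ concentrates at multiples of $2\pi$, while its mean remains $2\pi s5^{-j}$. It follows that $\Pr(\alpha>1)\le s5^{-j}+o(1)$ and $\langle\alpha\,\mathbf1_{\alpha\le1}\rangle=o(1)$.

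Equation (7) now gives

$$E_n(s)\ge[1-\Pr(\alpha>1)]^{5^j}-\frac{5^j}{2\pi}\langle\alpha\,\mathbf1_{\alpha\le1}\rangle\ge(1-s5^{-j})^{5^j}-o(1).$$

Let $j\to\infty$. The upper bound $E_n\le e^{-s}$ did not use self-duality, so $E_n(s)\to e^{-s}$. The functions $E_n$ are convex, so their derivatives $F_n-1$ converge as well. The convergence is uniform in $s$ because the $F_n$ are distribution functions. This proves Result 3.

### B. The critical exponent

Let $P_0$ be the critical distribution with all heights shifted by $z_0$. Let $n_-$ be the first generation that violates (11), and $n_+$ the first that satisfies the hypothesis of Result 3.

By Result 2 there are absolute $d_*>0$ and $n_0$ such that $d_n\ge d_*$ for $n_0\le n<n_-$. Fix $\epsilon<d_*$, and let $n_{\rm LSD}$ be the last generation with $d_n\ge\epsilon$. Whenever $n_->n_0$, Results 2 and 3 give

$$n_--1\le n_{\rm LSD}<n_++k(\epsilon).\tag{22}$$

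The constants are independent of $z_0$, and Eq. (22) involves no scaling ansatz.

In the usual picture of the conductance RG [7,11,12], the shift grows as $2^{n/\nu}z_0$ until it is of order one, and then carries the system to an insulator. For a fixed point strictly inside (11), this means

$$n_\pm=[\nu+o(1)]\log_2(1/|z_0|).\tag{23}$$

We take Eq. (23) as the definition of the conductance exponent. Whenever it holds, the length at which the levels become Poissonian is $2^{n_{\rm LSD}}=|z_0|^{-\nu+o(1)}$. Hence

$$\nu_{\rm LSD}=\nu.$$

### C. Comparison with numerical data

Shaw and Römer [12] find that the fixed-point distribution of $z$ is centered and close to a Gaussian of standard deviation $2.17$. This corresponds to $\langle z^2\rangle\approx4.7$, well inside (11). Equation (18) then bounds the mean of $\xi_g$ by about $1.33$, compared with the threshold $\ln5\approx1.61$.

Their data also support Eq. (23). The best available estimate of the LSD exponent of the five-node RG is therefore their conductance value, $2.51\pm0.11$, rather than the $2.37\pm0.02$ of Ref. [10]. The square-lattice value is about $2.59$ [21].

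The local slopes of the logarithm of the LSD found in Ref. [10] rise from $5.4$ to $6.8$ across the accessible range. Result 1 shows that on the exact hierarchy the decay rate of the integrated tail stays bounded. Our constant $B$ is far too large to predict its value.

## V. Conclusion

The five-node unit determines the level statistics without any linearization of the phases. For every self-dual distribution, the LSD has a Poissonian tail and the number variance is linear. Both insulators have Poisson statistics. These statements are unconditional.

Level repulsion is proved under the width condition (11), and the equality of the exponents under the conductance scaling (23). Both inputs concern only the single-energy map (2). They are supported by published numerical data, but we have not proved them.

We have also not derived the precise $s^2$ law at small spacings or a new numerical value of $\nu$. Our proofs use the fact that every block has only two inputs, and their extension to the square lattice remains open.
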